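\documentclass{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{dfn}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}{Claim}

\title{Almost regular subgraphs with many edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{center}
{\bf ABSTRACT}
\end{center}

Let $g(n,m,K)$ be the largest integer $g$ such that every graph with $n$ vertices and $m$ edges has a subgraph with at least $g$ edges whose maximum and minimum degrees are within a factor $K$ of each other. Alon, Krivelevich and Sudakov posed the problem of determining this function, and found that it has order $k^2$ for $K>2$, where $k=m/n$. In this paper we determine it asymptotically for every fixed $K\geq 1$ when $k\to\infty$ and $k=o(n)$, outside a transition at $k\asymp\log n$. Below the transition, $g(n,m,K)=(K+o(1))k^2$, and complete bipartite graphs are asymptotically extremal. Above it, $g(n,m,K)=(\gamma(K)+o(1))k^2$, where $\gamma(K)$ solves a one-dimensional variational problem and equals $K\big(\frac{1+\ln K}{2+\ln K}\big)^2$ for $1\leq K\leq 4$. In particular, a graph with average degree $d$, where $d\to\infty$ and $d=o(n)$, has a regular subgraph with at least $(\frac1{16}-o(1))d^2$ edges, and the constant $\frac1{16}$ is best possible whenever $d/\log n\to\infty$. The main step resembles the eigenvector regularization of Xu, Gao and Chang.

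\section{Introduction}

Graphs in this paper are finite and simple, and subgraphs need not be induced. For a graph $G$, we write $v(G)$, $e(G)$, $\Delta(G)$ and $\delta(G)$ for its order, size, maximum degree and minimum degree. The following notion goes back to Erd\H{o}s and Simonovits.

\begin{dfn}[$K$-almost regular \cite{ES}]
Given $K\geq 1$, we say that $G$ is $K$-almost regular when $\Delta(G)\leq K\delta(G)$.
\end{dfn}

Erd\H{o}s and Simonovits \cite{ES} proved that a graph with $n^{1+\varepsilon}$ edges has an almost regular subgraph which is comparably dense for its own order. Xu, Gao and Chang \cite{XGC} reached the same conclusion for graphs of spectral radius at least $cn^{\frac12+\varepsilon}$. A parallel line of work asks for a regular subgraph of given \emph{degree}. This is the Erd\H{o}s--Sauer problem, studied by Pyber \cite{Py}, Pyber, R\"odl and Szemer\'edi \cite{PRS}, R\"odl and Wysocka \cite{RW}, Janzer and Sudakov \cite{JS}, and Chakraborti, Janzer, Methuku and Montgomery \cite{CJMM}.

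In 2008, Alon, Krivelevich and Sudakov \cite[Section 4]{AKS} asked instead how many \emph{edges} a regular or almost regular subgraph can be guaranteed to have. Let $g(n,m,K)$ be the largest $g$ such that every graph with $n$ vertices and $m$ edges contains a $K$-almost regular subgraph with at least $g$ edges. They posed the problem of determining or estimating this function. Throughout the paper we put
$$k=\frac{m}{n},$$
so that the average degree is $2k$.

\begin{theorem}[Alon, Krivelevich and Sudakov \cite{AKS}]\label{thm-aks}
Let $m>n$. For every fixed $K\geq 1$ we have $g(n,m,K)=O(k^2)$, and for every fixed $K>2$ we have $g(n,m,K)=\Omega(k^2)$.
\end{theorem}

Their upper bound comes from complete bipartite graphs. Their explicit lower bound is $g(n,m,5)\geq 2^{-10}k^2$, and for $K=1$ they recorded $g(n,m,1)\geq k$. The restriction $K>2$ can now be removed with the following theorem, as Claim \ref{cl-cover} below shows.

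\begin{theorem}[Chakraborti, Janzer, Methuku and Montgomery {\cite[Theorem 1.13]{CJMM}}]\label{thm-cjmm}
For every $L\geq 1$ there is $c(L)>0$ with the following property. Every graph with average degree $d$ and maximum degree at most $Ld$ contains an $r$-regular subgraph for each positive integer $r\leq c(L)d$.
\end{theorem}

These results give the order of magnitude. To our knowledge, the asymptotic value of $g(n,m,K)$ was not known for any $K$ when $k$ grows. We find it, and it turns out to change when $k$ passes $\log n$.

\begin{theorem}\label{Thm-explicit}
Let $1\leq K\leq 4$ be a constant, and suppose that $k\to\infty$ and $k=o(n)$. Then
\[
\frac{g(n,m,K)}{k^2}\longrightarrow
\left\{
\begin{array}{ll}
K & \text{if } k/\log n\to 0,\\[2mm]
K\Big(\dfrac{1+\ln K}{2+\ln K}\Big)^2 & \text{if } k/\log n\to\infty.
\end{array}
\right.
\]
In particular, for regular subgraphs the two limits are $1$ and $\frac14$.
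\end{theorem}

Thus complete bipartite graphs cease to be extremal above the transition. The following example, which is analysed in Section \ref{sec-main}, explains the constant $\frac14$. Like the graphs in \cite{PRS}, it joins many vertices of small degree at random to hubs whose degrees cover several scales.

\vskip 0.2cm
\noindent\textbf{Construction:} Take hubs $1,2,\dots,Ck$, where $C$ is a large constant. Join hub $x$ to each of the other $n-Ck$ vertices independently with probability $\min\{1,k^2/(4x^2)\}$.
\vskip 0.2cm

This graph has about $kn$ edges. A regular subgraph using $t$ hubs has exactly $t$ other vertices. One of its hubs has index at least $t$, so one expects its degree to be at most about $k^2/(4t)$, which gives at most about $k^2/4$ edges.

Theorem \ref{Thm-explicit} is a special case of a result for all $K$. Fix $K\geq 1$. For $0<\tau\leq 1$ and $0\leq u\leq 1$, let
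\[
h_\tau(u)=\left\{
\begin{array}{ll}
\min\{u,K\tau\} & \text{if } u\geq\tau,\\
0 & \text{otherwise}.
\end{array}
\right.
\]

\begin{dfn}[Profile]
A profile is a non-increasing function $\theta:(0,\infty)\to[0,1]$ for which $\|\theta\|_1=\int_0^\infty\theta(x)\,dx$ is positive and finite. We set
$$I_\theta(\tau)=\int_0^\infty h_\tau(\theta(x))\,dx,\qquad \Gamma(\theta)=\sup_{0<\tau\leq 1}\frac{I_\theta(\tau)^2}{\tau},\qquad \gamma(K)=\inf_\theta\frac{\Gamma(\theta)}{\|\theta\|_1^2}.$$
\end{dfn}

\begin{theorem}\label{Thm-main}
Let $K\geq 1$ be a constant, and suppose that $k\to\infty$ and $k=o(n)$. Then
$$(\gamma(K)-o(1))k^2\leq g(n,m,K)\leq (K+o(1))k^2.$$
If $k/\log n\to 0$, then $g(n,m,K)=(K+o(1))k^2$. If $k/\log n\to\infty$, then $g(n,m,K)=(\gamma(K)+o(1))k^2$.
\end{theorem}

\begin{theorem}\label{Thm-gamma}
For every $K\geq 1$,
$$\max\Big\{K\Big(\frac{1+\ln K}{2+\ln K}\Big)^2,\ (\sqrt K-1)^2\Big\}\leq\gamma(K)\leq K.$$
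Moreover, $\gamma(K)=K\big(\frac{1+\ln K}{2+\ln K}\big)^2$ for $1\leq K\leq 4$.
\end{theorem}

Theorems \ref{Thm-main} and \ref{Thm-gamma} together imply Theorem \ref{Thm-explicit}. On the way we strengthen the lower bound in Theorem \ref{thm-aks} for graphs of small maximum degree.

\begin{theorem}\label{Thm-degree}
There is an absolute constant $0<b\leq 1$ such that every graph $G$ with at least one edge has a regular subgraph with at least $b\,\frac{e(G)^2}{v(G)\Delta(G)}$ edges.
\end{theorem}

Our main step resembles the regularization of Xu, Gao and Chang \cite{XGC}, which is itself a spectral form of the argument in \cite{ES}. They sort the vertices by the entries of a leading eigenvector. Either the graph already has the structure they want, or one can pass to a part singled out by the eigenvector and gain in a quantity that cannot increase forever. We run a similar iteration on the covariance matrix of the neighbourhoods of the vertices of small degree (Claim \ref{cl-spectral}). Progress is measured by a mean square, as in the weak regularity lemma of Frieze and Kannan \cite{FK}. The iteration shrinks the vertex set but keeps the degrees of the surviving vertices, so nothing is lost in the leading constant. It ends at a subgraph that behaves like the random graph of some profile. Theorem \ref{Thm-degree}, which prepares the ground for this step, is proved by a ratio maximization in the spirit of \cite{ES}.

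Section 2 collects some standard tools and then proves Theorems \ref{Thm-degree}, \ref{Thm-gamma} and \ref{Thm-main}, in that order. Section 3 describes the ranges in which the leading constant is still unknown.

\section{Proofs of main results}

For disjoint vertex sets $S$ and $U$, let $e(S,U)$ count the edges between them, and let $d_U(x)$ count the neighbours of $x$ in $U$. A subscript indicates the graph when needed. If numbers $f_x$ are attached to vertices, then $f(S)=\sum_{x\in S}f_x$. The spectral radius of a symmetric matrix $\Sigma$ is denoted by $\lambda(\Sigma)$.

We use Hoeffding's inequality \cite{Ho} in two forms. Let $\xi$ be a sum of $N$ independent indicator variables, or the number of marked elements in a uniformly random $N$-subset of a finite set. Then each of the events $\xi\geq\mathbb{E}\xi+s$ and $\xi\leq\mathbb{E}\xi-s$ has probability at most $e^{-2s^2/N}$.

We also need a well-known consequence of the max-flow min-cut theorem \cite{FF}.

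\begin{prop}\label{prop-flow}
Consider a bipartite graph with parts $A$ and $T$. Let $r$ and $f_x$ $(x\in A)$ be positive integers with $f(A)=r|T|$. Suppose that
\begin{equation}\label{eq-cut}
e(S,U)\geq f(S)+r|U|-r|T|\qquad\text{for all } S\subseteq A,\ U\subseteq T.
\end{equation}
Then there is a spanning subgraph in which each $x\in A$ has degree $f_x$ and each vertex of $T$ has degree $r$.
\end{prop}

Indeed, give capacity $f_x$ to an arc from a source to $x$, capacity $1$ to each edge directed from $A$ to $T$, and capacity $r$ to an arc from each vertex of $T$ to a sink. Inequality (\ref{eq-cut}) says that every cut has capacity at least $r|T|$, and an integral maximum flow gives the subgraph.

\subsection{\bf Proof of Theorem \ref{Thm-degree}.}

We first show that the regular subgraph in Theorem \ref{thm-cjmm} can be made to contain a constant proportion of the edges.

\begin{claim}\label{cl-cover}
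Let $L\geq 1$, and let $H$ be a graph with $\Delta(H)\leq D$ and $e(H)\geq Dv(H)/L>0$. Then $H$ has a regular subgraph with at least $\frac{c(L)}{8L}e(H)$ edges.
\end{claim}
\begin{proof}
Put $r=\max\{1,\lfloor c(L)D/L\rfloor\}$, so that $r\geq c(L)D/(2L)$. Take a maximal family of vertex-disjoint $r$-regular subgraphs, and let $U$ be the set of vertices they cover.

Suppose that $|U|\leq e(H)/(2D)$, and delete all edges meeting $U$. The remaining spanning subgraph has at least $e(H)/2$ edges, so its average degree is at least $D/L$. It has an $r$-regular subgraph, trivially if $r=1$ and by Theorem \ref{thm-cjmm} otherwise. This subgraph avoids $U$, contrary to maximality.

Hence $|U|>e(H)/(2D)$. The union of the family is $r$-regular and has $r|U|/2\geq\frac{c(L)}{8L}e(H)$ edges.
\end{proof}

For a graph $H$ with at least one edge, let $\Psi(H)=e(H)^2/(v(H)\Delta(H))$. Choose a subgraph $H$ of $G$ maximizing $\Psi$, and write $v=v(H)$, $e=e(H)$ and $D=\Delta(H)$. It suffices to find a subgraph with at least $\Psi(H)$ edges that satisfies the hypothesis of Claim \ref{cl-cover} with $L=1536$.

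Set $a=32e/v$. By maximality $H$ has no isolated vertex, so $a\geq 16$.

\textbf{Case 1:} $D\leq 16a$.

Here $e\geq Dv/512$. Also $e\geq\Psi(H)$, because $2e\leq vD$. So $H$ itself is the required subgraph.

\textbf{Case 2:} $D>16a$.

Let $B$ be the set of vertices of degree greater than $D/16$ in $H$, and let $W$ be the set of those of degree greater than $a$. Then
$$B\subseteq W,\qquad |B|\leq\frac{32e}{D},\qquad |W|\leq\frac{v}{16}.$$
The graph $H-B$ has maximum degree at most $D/16$, and $H[W]$ has order at most $v/16$. If either had more than $e/4$ edges, its value of $\Psi$ would exceed $\Psi(H)$. Consequently at least $e/2$ edges join $B$ to $V(H)\setminus W$.

Select each vertex outside $W$ independently with probability $p=a/D$, and call the resulting set $R$. Form a graph $H'$ on $B\cup R$ by keeping an edge $xy$ of $H$, with $x\in B$ and $y\in R$, precisely when $d_R(x)\leq 3a$. Then $\Delta(H')\leq 3a$.

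Given that a neighbour $y$ of $x$ is selected, the expected number of other selected neighbours of $x$ is at most $pD=a$. By Markov's inequality, $xy$ is then kept with probability at least $\frac12$. Thus
$$\mathbb{E}\,e(H')\geq\frac{pe}{4}=\frac{ae}{4D},\qquad \mathbb{E}\,v(H')\leq |B|+pv\leq\frac{64e}{D}.$$
It follows that some outcome satisfies
$$e(H')-\frac{a}{512}v(H')\geq\frac{ae}{8D}=4\Psi(H).$$
For this outcome $e(H')\geq\Psi(H)$ and $e(H')\geq 3a\,v(H')/1536$, as required. \qed

\subsection{\bf Proof of Theorem \ref{Thm-gamma}.}

For the indicator function of $(0,1]$ we have $I_\theta(\tau)=\min\{1,K\tau\}$ and $\Gamma(\theta)=K$. Hence $\gamma(K)\leq K$.

Now let $\theta$ be any profile with $\Gamma=\Gamma(\theta)<\infty$, so that $I_\theta(\tau)\leq\sqrt{\Gamma\tau}$ for all $\tau$. If $K>1$ and $K^{-j}<u\leq K^{1-j}$, then $h_{K^{-j}}(u)=u$. Therefore
$$\|\theta\|_1\leq\sum_{j\geq 1}I_\theta(K^{-j})\leq\frac{\sqrt\Gamma}{\sqrt K-1},$$
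which gives $\gamma(K)\geq(\sqrt K-1)^2$.

For the other lower bound, direct integration shows that
\[
\int_0^{1/K}h_\tau(u)\frac{d\tau}{\tau}=\left\{
\begin{array}{ll}u+u\ln K & \text{if } 0\leq u<1/K,\\
u+u\ln(1/u) & \text{if } 1/K\leq u\leq 1.
\end{array}
\right.
\]
Since $h_{1/K}(u)$ is $0$ in the first range and $u$ in the second, we obtain
\begin{equation}\label{eq-dual}
(1+\ln K)u\leq h_{1/K}(u)\ln K+\int_0^{1/K}h_\tau(u)\frac{d\tau}{\tau},
\end{equation}
with equality if $u<1/K$ or $u=1$. Substituting $u=\theta(x)$ and integrating over $x$ yields
\begin{equation}\label{eq-norm}
(1+\ln K)\|\theta\|_1\leq I_\theta(1/K)\ln K+\int_0^{1/K}I_\theta(\tau)\frac{d\tau}{\tau}\leq(2+\ln K)\sqrt{\frac{\Gamma}{K}}.
\end{equation}
Hence $\gamma(K)\geq K\big(\frac{1+\ln K}{2+\ln K}\big)^2$. In particular, $\gamma(K)\geq\frac14$ for all $K\geq 1$.

It remains to attain equality in (\ref{eq-norm}) for $K\leq 4$. If $K=1$, take $\theta(x)=\min\{1,x^{-2}\}$, for which $\|\theta\|_1=2$ and $I_\theta(\tau)=\sqrt\tau$.

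Let $1<K\leq 4$. Define a continuous function $N$ on $(0,1]$ by putting $N=K^{-1/2}$ on $[1/K,1]$ and solving
\begin{equation}\label{eq-ode}
\tau N'(\tau)=\frac{1}{2\sqrt\tau}-KN(K\tau)
\end{equation}
successively on the intervals $[K^{-j-1},K^{-j}]$, $j\geq 1$. Then
\begin{equation}\label{eq-volterra}
\tau N(\tau)+\int_\tau^{K\tau}N(u)\,du=\sqrt\tau\qquad\text{for } 0<\tau\leq 1/K,
\end{equation}
because the two sides agree at $\tau=1/K$ and have the same derivative.

We show by induction on $j\geq 1$ that $N$ is non-increasing on $[K^{-j},1]$. This is clear for $j=1$. If it holds for $j$, then
\begin{equation}\label{eq-lowerN}
N(u)\geq\frac{1}{K\sqrt u}\qquad\text{for } K^{-j}\leq u\leq 1.
\end{equation}
Indeed, this is immediate for $u\geq 1/K$, and for smaller $u$ equation (\ref{eq-volterra}) gives $\sqrt u\leq KuN(u)$. For $\tau\in[K^{-j-1},K^{-j}]$, Inequality (\ref{eq-lowerN}) and $K\leq 4$ now give
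$$KN(K\tau)\geq\frac{1}{\sqrt{K\tau}}\geq\frac{1}{2\sqrt\tau}.$$
So $N'(\tau)\leq 0$ by (\ref{eq-ode}), completing the induction. By (\ref{eq-lowerN}), $N(u)\to\infty$ as $u\to 0$.

Set $\theta(x)=\max\{u\in(0,1]:N(u)\geq x\}$. This function is non-increasing, and $\{x:\theta(x)\geq u\}=(0,N(u)]$ for $0<u\leq 1$. Therefore
$$I_\theta(\tau)=\tau N(\tau)+\int_\tau^{\min\{K\tau,1\}}N(u)\,du.$$
The right side equals $\sqrt\tau$ for $\tau\leq 1/K$, and equals $K^{-1/2}\leq\sqrt\tau$ for $\tau\geq 1/K$. So $\Gamma(\theta)=1$. Moreover, every value of $\theta$ is either $1$ or less than $1/K$. Thus both inequalities in (\ref{eq-norm}) are equalities. This shows that $\|\theta\|_1$ is finite and that $\theta$ attains the lower bound. \qed

\subsection{\bf Proof of Theorem \ref{Thm-main}.}\label{sec-main}

Write $\gamma=\gamma(K)$, and recall that $\frac14\leq\gamma\leq K$. Fix $0<\varepsilon\leq\frac1{20}$. We assume throughout that $n$ is sufficiently large, and let $\varepsilon\to 0$ at the end of each argument.

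\medskip
\noindent\textbf{The lower bounds.} Let $G$ have $n$ vertices and $kn$ edges. We may assume that $G$ has no regular subgraph with at least $Kk^2$ edges. Put $C=2K/(b\varepsilon^2)$, with $b$ as in Theorem \ref{Thm-degree}.

\begin{claim}\label{cl-hubs}
There are disjoint sets $X,Y\subseteq V(G)$ with $|X|\leq 2Ck$ and $|Y|\geq\frac{\varepsilon n}{2C}$ such that $d_X(y)\geq(1-3\varepsilon)k$ for every $y\in Y$.
\end{claim}
\begin{proof}
Let $X$ consist of $\lceil Ck\rceil$ vertices of largest degree. Then $\Delta(G-X)\leq 2n/C$. If $G-X$ had at least $\varepsilon kn$ edges, Theorem \ref{Thm-degree} would give a regular subgraph with at least $b\varepsilon^2Ck^2/2=Kk^2$ edges. So $e(G-X)<\varepsilon kn$. Since $k=o(n)$, also $e(G[X])\leq\varepsilon kn$. Hence at least $(1-2\varepsilon)kn$ edges have exactly one end in $X$.

Let $Y$ be the set of vertices outside $X$ with at least $(1-3\varepsilon)k$ neighbours in $X$. Then $e(X,Y)\geq\varepsilon kn$, so $|Y|\geq\varepsilon kn/|X|\geq\varepsilon n/(2C)$.
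\end{proof}

Suppose first that $k/\log n\to 0$. Then at least $2^{-|X|}|Y|=n^{1-o(1)}$ vertices of $Y$ have the same neighbourhood in $X$. So $G$ contains the complete bipartite graph with parts of sizes $s=\lceil(1-3\varepsilon)k\rceil$ and $\lfloor Ks\rfloor$, which is $K$-almost regular. This proves $g(n,m,K)\geq(K-o(1))k^2$ in this range.

We now drop the assumption $k/\log n\to 0$ and prove the general lower bound. Set
$$\tau_0=\frac{1}{36K^2C^2},\qquad \zeta=\frac{\varepsilon\tau_0}{2},$$
and choose a constant $0<\eta<1$ such that
\begin{equation}\label{eq-eta}
\frac{36C^2\eta}{(\varepsilon\tau_0)^2}\leq\frac{\varepsilon\tau_0}{4}\qquad\text{and}\qquad 2C(10\eta)^{1/4}\leq\frac{\varepsilon\zeta^2\tau_0}{4}.
\end{equation}
For $z\in Y$, let $\mathbf{a}_z\in\{0,1\}^X$ be the indicator vector of the neighbourhood of $z$ in $X$. For non-empty $Z\subseteq Y$, define the mean vector and the covariance matrix
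$$\boldsymbol{\mu}_Z=\frac1{|Z|}\sum_{z\in Z}\mathbf{a}_z,\qquad \Sigma_Z=\frac1{|Z|}\sum_{z\in Z}(\mathbf{a}_z-\boldsymbol{\mu}_Z)(\mathbf{a}_z-\boldsymbol{\mu}_Z)^{\intercal}.$$

\begin{claim}\label{cl-spectral}
There is a set $Z\subseteq Y$ with $|Z|\geq(\eta/2)^{4/\eta^2}|Y|$ and $\lambda(\Sigma_Z)\leq\eta|X|$.
\end{claim}
\begin{proof}
Start with $Z=Y$. Suppose that $\lambda(\Sigma_Z)>\eta|X|$, and let $\mathbf{u}$ be a corresponding unit eigenvector. Put $\varphi(z)=\langle\mathbf{u},\mathbf{a}_z-\boldsymbol{\mu}_Z\rangle$. For a uniformly random $z\in Z$,
$$\mathbb{E}\varphi=0,\qquad|\varphi|\leq\sqrt{|X|},\qquad\mathbb{E}\varphi^2>\eta|X|.$$
Hence $\mathbb{E}|\varphi|>\eta\sqrt{|X|}$, and the positive and negative parts of $\varphi$ each have mean greater than $\frac\eta2\sqrt{|X|}$.

Split $Z$ into $Z_1=\{z:\varphi(z)>0\}$ and $Z_2=Z\setminus Z_1$, and let $w_i=|Z_i|/|Z|$. For $i=1,2$ we have $w_i\geq\eta/2$ and
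$$\|\boldsymbol{\mu}_{Z_i}-\boldsymbol{\mu}_Z\|_2\geq|\langle\mathbf{u},\boldsymbol{\mu}_{Z_i}-\boldsymbol{\mu}_Z\rangle|\geq\frac\eta2\sqrt{|X|}.$$
Since $\boldsymbol{\mu}_Z=w_1\boldsymbol{\mu}_{Z_1}+w_2\boldsymbol{\mu}_{Z_2}$,
$$\sum_{i=1}^2w_i\|\boldsymbol{\mu}_{Z_i}\|_2^2=\|\boldsymbol{\mu}_Z\|_2^2+\sum_{i=1}^2w_i\|\boldsymbol{\mu}_{Z_i}-\boldsymbol{\mu}_Z\|_2^2\geq\|\boldsymbol{\mu}_Z\|_2^2+\frac{\eta^2}{4}|X|.$$
Replacing $Z$ by a suitable $Z_i$ therefore increases $\|\boldsymbol{\mu}_Z\|_2^2$ by at least $\eta^2|X|/4$. This quantity lies between $0$ and $|X|$, so the process stops after at most $4/\eta^2$ replacements.
\end{proof}

Fix such a set $Z$, and note that $|Z|/k\to\infty$. Let $\theta_x=d_Z(x)/|Z|$ be the entries of $\boldsymbol{\mu}_Z$. By Claim \ref{cl-hubs}, $\theta(X)\geq(1-3\varepsilon)k$. List the numbers $\theta_x$ in non-increasing order on consecutive intervals of length one, and extend by zero. This gives a profile. By the definition of $\gamma$, there is $\tau\in(0,1]$ such that $I=\sum_{x\in X}h_\tau(\theta_x)$ satisfies
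\begin{equation}\label{eq-tau}
\frac{I^2}{\tau}\geq(1-\varepsilon)(1-3\varepsilon)^2\gamma k^2\geq\frac{k^2}{9}.
\end{equation}
Also $I\leq K\tau|X|\leq 2KC\tau k$. Together these inequalities give
\begin{equation}\label{eq-range}
\tau\geq\tau_0\qquad\text{and}\qquad\frac k3\leq\frac I\tau\leq 2KCk.
\end{equation}

Next we specify the degrees of the subgraph we are looking for. Let
$$A=\{x\in X:\theta_x\geq\tau\},\qquad r=\lfloor(1-2\varepsilon)I\rfloor,\qquad f'_x=\big\lfloor r\min\{\theta_x/\tau,K\}\big\rfloor\quad(x\in A),$$
and put $t=\lfloor f'(A)/r\rfloor$. By (\ref{eq-range}), $r\geq\tau_0k/4$. We have $r\leq f'_x\leq Kr$, and so $r|A|\leq rt\leq f'(A)$. We can therefore choose integers $f_x$ with
$$r\leq f_x\leq f'_x\qquad\text{and}\qquad f(A)=rt.$$
Since $rI/\tau-|A|\leq f'(A)\leq rI/\tau$ and $|A|/r=O(1)$, we have $I/\tau-O(1)\leq t\leq I/\tau$. In particular $t=\Theta(k)$ and $r\leq(1-\varepsilon)\tau t$, whence
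\begin{equation}\label{eq-f}
f_x\leq(1-\varepsilon)\theta_xt\qquad\text{for all } x\in A.
\end{equation}

\begin{claim}\label{cl-sample}
There is a set $T\subseteq Z$ of size $t$ with the following properties.
\begin{itemize}
\item[(a)] $d_A(z)\geq(1-\varepsilon)I$ for all $z\in T$.
\item[(b)] $d_T(x)\geq(1-\varepsilon/2)\theta_xt$ for all $x\in A$.
\item[(c)] $e(S,U)\geq\theta(S)|U|-\varepsilon\zeta^2rt$ for all $S\subseteq A$ and $U\subseteq T$.
\end{itemize}
\end{claim}
\begin{proof}
Let $Z^*$ be the set of $z\in Z$ with $d_A(z)\geq(1-\varepsilon)I$. Over $z\in Z$, the quantity $d_A(z)$ has mean $\theta(A)\geq I$ and variance $\mathbf{1}_A^{\intercal}\Sigma_Z\mathbf{1}_A\leq\eta|X|^2$. Chebyshev's inequality, the bound $I\geq\tau_0k/3$ and (\ref{eq-eta}) give
$$\frac{|Z\setminus Z^*|}{|Z|}\leq\frac{\eta|X|^2}{(\varepsilon I)^2}\leq\frac{\varepsilon\tau_0}{4}.$$
Choose $T$ uniformly among the $t$-subsets of $Z^*$. Then (a) holds.

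Each $x\in A$ is adjacent to a proportion at least $\theta_x-\varepsilon\tau_0/4$ of $Z^*$, and $\theta_x\geq\tau_0$. By Hoeffding's inequality, (b) fails with probability at most $|X|e^{-\varepsilon^2\tau_0^2t/8}=o(1)$.

For (c), let $\mathbf{b}_z=\mathbf{a}_z-\boldsymbol{\mu}_Z$, so that $\|\mathbf{b}_z\|_2^2\leq|X|$. Then
$$\frac1{|Z|^2}\sum_{z,z'\in Z}\langle\mathbf{b}_z,\mathbf{b}_{z'}\rangle^2=\operatorname{tr}(\Sigma_Z^2)\leq\lambda(\Sigma_Z)\operatorname{tr}(\Sigma_Z)\leq\eta|X|^2.$$
Two given distinct vertices both lie in $T$ with probability at most $t^2/|Z^*|^2\leq 4t^2/|Z|^2$. Hence
$$\mathbb{E}\sum_{z,z'\in T}\langle\mathbf{b}_z,\mathbf{b}_{z'}\rangle^2\leq t|X|^2+4\eta t^2|X|^2\leq 5\eta t^2|X|^2.$$
By Markov's inequality, we can fix $T$ so that (b) holds and this sum is at most $10\eta t^2|X|^2$.

Let $M$ be the matrix with columns $\mathbf{b}_z$, $z\in T$. The sum above is $\operatorname{tr}((M^{\intercal}M)^2)$, so $M$ has operator norm at most $(10\eta)^{1/4}\sqrt{t|X|}$. Therefore
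$$\big|e(S,U)-\theta(S)|U|\big|=|\mathbf{1}_S^{\intercal}M\mathbf{1}_U|\leq(10\eta)^{1/4}t|X|\leq\varepsilon\zeta^2rt,$$
where the last step uses (\ref{eq-eta}), $|X|\leq 2Ck$ and $r\geq\tau_0k/4$.
\end{proof}

\begin{claim}\label{cl-factor}
The bipartite graph between $A$ and $T$ satisfies (\ref{eq-cut}).
\end{claim}
\begin{proof}
Let $S\subseteq A$ and $U\subseteq T$, and put $\alpha=f(S)/(rt)$ and $\beta=|U|/t$. We must show that $e(S,U)\geq rt(\alpha+\beta-1)$, so we may assume that $\alpha+\beta>1$.

\textbf{Case 1:} $\alpha\leq\zeta$.

Then $|T\setminus U|<\zeta t$. By (b) and (\ref{eq-f}), every $x\in S$ has
$$d_U(x)\geq(1-\varepsilon/2)\theta_xt-\zeta t\geq(1-\varepsilon)\theta_xt\geq f_x.$$
Thus $e(S,U)\geq f(S)=rt\alpha$, which suffices.

\textbf{Case 2:} $\beta\leq\zeta$.

Then $r|A\setminus S|\leq f(A\setminus S)<\zeta rt$, so $|A\setminus S|<\zeta I/\tau\leq\varepsilon I/2$. By (a), every $z\in U$ has $d_S(z)\geq(1-2\varepsilon)I\geq r$. Thus $e(S,U)\geq r|U|=rt\beta$, which again suffices.

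\textbf{Case 3:} $\alpha>\zeta$ and $\beta>\zeta$.

By (c) and (\ref{eq-f}),
$$e(S,U)\geq\frac{rt\alpha\beta}{1-\varepsilon}-\varepsilon\zeta^2rt\geq rt\alpha\beta\geq rt(\alpha+\beta-1),$$
where the last inequality is $(1-\alpha)(1-\beta)\geq 0$.
\end{proof}

Proposition \ref{prop-flow} now gives a subgraph with $rt$ edges in which all degrees lie between $r$ and $Kr$. This subgraph is $K$-almost regular, and by (\ref{eq-tau}) its size is
$$rt=(1-2\varepsilon-o(1))\frac{I^2}{\tau}\geq(1-2\varepsilon-o(1))(1-\varepsilon)(1-3\varepsilon)^2\gamma k^2.$$
Hence $g(n,m,K)\geq(\gamma-o(1))k^2$.

\medskip
\noindent\textbf{The upper bounds.} Since edges may be deleted, it is enough to exhibit graphs with at least $m$ edges.

The general bound is given by the example of \cite{AKS}. Let $s=\lceil m/(n-2k)\rceil=(1+o(1))k$. The complete bipartite graph with parts of sizes $s$ and $n-s$ has at least $m$ edges. A $K$-almost regular subgraph of it has minimum degree at most $s$, and so maximum degree at most $Ks$. It therefore has at most $Ks^2=(K+o(1))k^2$ edges.

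Finally, suppose that $k/\log n\to\infty$. Rescaling the variable of a profile does not change $\Gamma(\theta)/\|\theta\|_1^2$. So there is a profile $\theta$ with $\|\theta\|_1=1$ and $\Gamma(\theta)\leq\gamma+\varepsilon$. Choose a constant $C'$ with $(1+\varepsilon)\int_0^{C'}\theta>1$, and set
$$s=(1+\varepsilon)k,\qquad X=\{1,\dots,\lfloor C's\rfloor\},\qquad\theta_x=\theta(x/s)\quad(x\in X).$$
For every $\sigma\in(0,1]$ the function $h_\sigma\circ\theta$ is non-increasing, so
\begin{equation}\label{eq-discrete}
\sum_{x\in X}h_\sigma(\theta_x)\leq sI_\theta(\sigma)\leq s\sqrt{(\gamma+\varepsilon)\sigma}.
\end{equation}

Take a set $Y$ of $n-|X|$ further vertices. Join $x\in X$ to $y\in Y$ with probability $\theta_x$, independently for all pairs. The expected number of edges is $(1+o(1))(1+\varepsilon)m\int_0^{C'}\theta$, and the variance is at most the mean. So with probability $1-o(1)$ there are at least $m$ edges.

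Put $\xi=\varepsilon^2/8$. We also require that
\begin{equation}\label{eq-disc}
e(S,U)\leq\theta(S)|U|+\xi k^2\qquad\text{for all } S\subseteq X \text{ and } U\subseteq Y \text{ with } |U|\leq K|X|.
\end{equation}
For a given pair $(S,U)$, this fails with probability $e^{-\Omega(k^2)}$ by Hoeffding's inequality. There are $e^{O(k\log n)}=e^{o(k^2)}$ pairs. Hence some graph $G$ with at least $m$ edges satisfies (\ref{eq-disc}).

Let $H$ be a $K$-almost regular subgraph of $G$ with $E$ edges. Since $\gamma\geq\frac14$, we may assume that $E\geq k^2/4$. Let $A\subseteq X$ and $T\subseteq Y$ be the parts of $H$, and write $r=\delta(H)$ and $t=|T|$. Then $1\leq r\leq t$ and $rt\leq E\leq Kr|A|$. In particular $t\leq K|X|$, so (\ref{eq-disc}) applies with $U=T$.

Put $\sigma=(1-\varepsilon)r/t$, and split $A$ into
$$A_1=\{x\in A:\theta_x<\sigma\},\qquad A_2=\{x\in A:\sigma\leq\theta_x\leq K\sigma\},\qquad A_3=\{x\in A:\theta_x>K\sigma\}.$$
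By (\ref{eq-disc}) and the minimum degree of $H$,
$$e_H(A_1,T)\leq(1-\varepsilon)r|A_1|+\xi k^2\leq(1-\varepsilon)e_H(A_1,T)+\xi k^2,$$
so $e_H(A_1,T)\leq\xi k^2/\varepsilon$. By (\ref{eq-disc}) and the maximum degree of $H$, respectively,
$$e_H(A_2,T)\leq t\sum_{x\in A_2}h_\sigma(\theta_x)+\xi k^2,\qquad e_H(A_3,T)\leq Kr|A_3|=\frac{t}{1-\varepsilon}\sum_{x\in A_3}h_\sigma(\theta_x).$$
Add these three estimates and apply (\ref{eq-discrete}). Using $t\sqrt\sigma\leq\sqrt{rt}\leq\sqrt E$ and $2\xi k^2/\varepsilon\leq\varepsilon E$, we obtain
$$E\leq\frac{ts\sqrt{(\gamma+\varepsilon)\sigma}}{1-\varepsilon}+\frac{2\xi k^2}{\varepsilon}\leq\frac{s\sqrt{(\gamma+\varepsilon)E}}{1-\varepsilon}+\varepsilon E.$$
Consequently
$$E\leq\frac{(1+\varepsilon)^2}{(1-\varepsilon)^4}(\gamma+\varepsilon)k^2.$$
Hence $g(n,m,K)\leq(\gamma+o(1))k^2$, and the proof is complete. \qed

\section{Concluding Remark}

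Theorem \ref{Thm-main} identifies the limit for every $K$, but we have evaluated $\gamma(K)$ in closed form only for $K\leq 4$. Some restriction is necessary. For $K\geq 36$ the lower bound $(\sqrt K-1)^2$ exceeds $K\big(\frac{1+\ln K}{2+\ln K}\big)^2$, so the formula cannot hold there. Theorem \ref{Thm-gamma} does show that $\gamma(K)=K-O(\sqrt K)$.

Since $\Delta(G)<n$, Theorems \ref{thm-aks} and \ref{Thm-degree} give $g(n,m,K)=\Theta(k^2)$ for every fixed $K\geq 1$ and all $m>n$. For unbounded $k$, our arguments leave the leading constant open in two ranges. When $k$ has order $\log n$, there are enough vertices of small degree to select some with unusually similar neighbourhoods, but in general too few to find identical ones. Here we know only the two bounds of Theorem \ref{Thm-main}. When $k$ has order $n$, the edges between the hubs can no longer be neglected. Both ranges are open already for regular subgraphs.

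\begin{problem}
Determine the asymptotic value of $g(n,m,1)$ when $m=\beta n\log n$ for a constant $\beta>0$, and when $m=pn^2$ for a constant $0<p<\frac12$.
\end{problem}

\end{document}
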